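# Gaussian concentration for minimal matchings of independent random points

Claude

*Autonomous unpublished manuscript*

We prove that the length of a minimal matching of $n$ i.i.d. points in the unit square has Gaussian tails, uniformly in $n$ and in the law of the points. In $[0,1]^d$ the variance factor is of order $n^{1-2/d}$, and this is optimal. These bounds follow from a dimension-free inequality valid in any separable metric space, and the method also applies to power costs.

*Keywords:* concentration; covariance representation; minimal matching; spanning trees

## 1. Introduction

This paper is concerned with the fluctuations of the shortest way of pairing random points. Let $(E,\rho)$ be a separable metric space. A *configuration* $A$ is a finite unordered family of points of $E$, with repetitions allowed, and $A+x$ is obtained from $A$ by adding the point $x$. A *matching* of $A$ consists of $\lfloor |A|/2\rfloor$ disjoint pairs, so that one point is left over when $|A|$ is odd. Set
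$$
M(A)=\min_{\pi}\sum_{\{x,y\}\in\pi}\rho(x,y),\tag{1.1}
$$
where $\pi$ runs over the matchings of $A$. Throughout, $X_1,X_2,\dots$ are i.i.d. with law $\mu$, and $M_n=M(X_1,\dots,X_n)$. Subsets of $\mathbb R^d$ carry the Euclidean distance, and $\|\cdot\|_q$ is the $L^q$-norm of a random variable.

The model for what one may expect is a theorem of Rhee and Talagrand [14]. If $T_n$ is the length of the shortest tour through $n$ uniform points of $[0,1]^2$, then
$$
\mathbb P(|T_n-\mathbb ET_n|\ge t)\le Ce^{-t^2/C},\qquad t\ge0,\tag{1.2}
$$
with $C$ independent of $n$. Similar bounds hold for spanning trees and Steiner trees; see [16, 17, 18]. The matching is harder because of parity. A tour absorbs a new point by a short detour, whereas in a matching the new point takes a partner away from another point, and the disturbance may travel far. When one point is resampled, the only evident bound on the change in $M_n$ is the distance between its two positions, which is of order one.

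Rhee's general inequality [12] bounds the deviations of $M_n$ in $[0,1]^d$ on the scale $n^{(d-1)/2d}$. For uniformly scattered points in the plane, Rhee [13] and Talagrand [17, Section 11.5] came within logarithmic factors of the exponent in (1.2). Recently, Feng [6] obtained variance bounds of the right order for the uniform law on $[0,1]^d$, $d\ge2$, as a consequence of a bound for metric spaces divided into small cells. To our knowledge, it has remained open whether the matching satisfies (1.2).

Our first result shows that it does, whatever the law of the points.

**Theorem 1.** *Let $d\ge2$ and let $\mu$ be any probability measure on $[0,1]^d$. Then, for all $n\ge1$ and $t\ge0$,*
$$
\mathbb P(|M_n-\mathbb EM_n|\ge t)\le 3\exp\Big(-\frac{c\,t^2}{d\,n^{1-2/d}}\Big),\tag{1.3}
$$
*where $c>0$ is a universal constant.*

For $d=2$ the right-hand side does not depend on $n$. Euclidean geometry enters only at the last step of the proof. We shall see (Theorem 5 in Section 3) that in any $(E,\rho)$, and for all $q\ge2$,
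$$
\|M_n-\mathbb EM_n\|_q\le 20\sqrt q\,\|W_{2n}\|_q ,
$$
where $W_{2n}^2$ is the sum of the squared edge lengths of a minimal spanning tree of $X_1,\dots,X_{2n}$. This also covers unbounded laws, for which Chatterjee [3] proved lower bounds and asked about upper bounds (see Corollary 2).

Next, for $p>0$, let $M^{(p)}$ and $M_n^{(p)}$ be defined as above with $|x-y|^p$ in place of $\rho(x,y)$. When $p\le1$ this cost is a metric, so Theorem 5 applies. When $p>1$ the triangle inequality is lost, but the following still holds.

**Theorem 2.** *Let $d\ge2$, $p>1$, and let $\mu$ be uniform on $[0,1]^d$. There exists $C=C(d,p)$ such that, for all $n\ge1$ and $q\ge2$,*
$$
\|M_n^{(p)}-\mathbb EM_n^{(p)}\|_q\le C\,q^{1/2+p/d}\,n^{1/2-p/d}.\tag{1.4}
$$

The mean of $M_n^{(p)}$ is of order $n^{1-p/d}$, so the relative fluctuations are $O(n^{-1/2})$ for every $p$. The tails given by (1.4) are weaker than Gaussian. For concentration of tours and of bipartite matchings with power costs, see [4].

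Finally, the exponent in (1.3) is the right one. Since $M_n$ is at most a constant times $n^{1-1/d}$, the range of $t$ below is, up to a constant, the whole range of interest.

**Theorem 3.** *Let $d\ge2$ and let $\mu$ be uniform on $[0,1]^d$. There exist $c,C>0$ and $n_0$, depending only on $d$, such that for $n\ge n_0$ and $0\le t\le cn^{1-1/d}$,*
$$
\mathbb P(|M_n-\mathbb EM_n|\ge t)\ge c\exp\Big(-\frac{Ct^2}{n^{1-2/d}}\Big).
$$

The upper bounds use two standard inequalities for independent bits, whose derivation below parallels the method by which Houdré, Marchal and Reynaud-Bouret [8] obtained dimension-free concentration for norms of infinitely divisible vectors with independent components. That method writes a covariance as an integral, over interpolating pairs $(U,V)$, of products of increments along the coordinate axes, and then decouples $U$ from $V$. Now $M$ is a norm too, on even configurations counted modulo 2. After the sample is doubled, as in classical symmetrization, the relevant law is uniform on a Boolean group, and *any* basis of that group can serve as the axes. Single points form a bad basis, for the reason given above. The edges of a short spanning tree form a good one.

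Section 2 contains the covariance formula and an application to Poisson processes. In Section 3 we pass to a fixed number of points and prove Theorem 5, from which Theorem 1 follows. Theorems 2 and 3 are proved in Sections 4 and 5.

## 2. The covariance formula and its first applications

### 2.1. The covariance formula

The subsets of a finite set $S$ form a vector space over $\mathbb Z/2\mathbb Z$ under symmetric difference, written $\oplus$. Fix $A_0\subset S$ and linearly independent subsets $e_1,\dots,e_k$, and let
$$
\Gamma=\{A_0\oplus\varepsilon_1e_1\oplus\cdots\oplus\varepsilon_ke_k:\ \varepsilon\in\{0,1\}^k\}.
$$
Under the uniform law on $\Gamma$, the coordinates $\varepsilon_i$ are independent fair bits. This law is the limit, as $s\to\infty$, of the translate by $A_0$ of the compound Poisson law with Lévy measure $s\sum_i\delta_{e_i}$. The limit depends only on the span of the $e_i$, and this is the freedom that we exploit.

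For $g:\Gamma\to\mathbb R$, let $\partial_ig$ be the value of $g$ with $\varepsilon_i$ set to $1$ minus its value with $\varepsilon_i$ set to $0$. Thus $\partial_ig$ does not depend on $\varepsilon_i$, and $|\partial_ig(A)|=|g(A\oplus e_i)-g(A)|$. Put $|\nabla g|^2=\sum_i(\partial_ig)^2$.

The next identity is the Bernoulli counterpart (see [2]) of the formula from [9] on which [8] rests.

**Proposition 1.** *Let $\xi$ be uniform on $\Gamma$. For all $g,h:\Gamma\to\mathbb R$,*
$$
\operatorname{Cov}(g(\xi),h(\xi))=\frac14\int_0^1\mathbb E_z\Big[\sum_{i=1}^k\partial_ig(U)\,\partial_ih(V)\Big]dz.\tag{2.1}
$$
*Here, under $\mathbb E_z$ and independently for each $i$, the $i$th coordinates of $U$ and $V$ are the same fair bit with probability $z$, and are two independent fair bits otherwise.*

Both $U$ and $V$ are uniform on $\Gamma$. They can be decoupled by a supremum or by Hölder's inequality, which yields two standard bounds.

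**Corollary 1.** *Let $\mathbb Eg(\xi)=0$.*

(i) *If $|\partial_ig|\le b_i$ for constants $b_i$, then $\mathbb Ee^{\lambda g(\xi)}\le\exp(\lambda^2\sum_ib_i^2/8)$ for all $\lambda\in\mathbb R$.*

(ii) *For $r\ge3$, $\ \|g(\xi)\|_r\le\frac12\sqrt r\,\big\||\nabla g|(\xi)\big\|_r$.*

**Proof of Proposition 1 and Corollary 1.** Expand $g$ and $h$ in the characters $(-1)^{\sum_{i\in I}\varepsilon_i}$, $I\subset\{1,\dots,k\}$. Then
$$
\mathbb E_z[\partial_ig(U)\partial_ih(V)]=4\sum_{I\ni i}z^{|I|-1}\hat g(I)\hat h(I).
$$
Summing over $i$ and integrating gives $4\sum_{I\ne\emptyset}\hat g(I)\hat h(I)$, which proves (2.1).

Let $\varphi$ have a non-negative convex derivative, so that $|\varphi(a)-\varphi(b)|\le|a-b|(\varphi'(a)+\varphi'(b))/2$. Apply (2.1) with $h=\varphi(g)$. The map $(U,V)\mapsto(U\oplus e_i,V\oplus e_i)$ preserves the law of $(U,V)$ and leaves $\partial_ig(U)$ and $\partial_ig(V)$ unchanged. Hence
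$$
\mathbb E[g\varphi(g)]\le\frac14\int_0^1\mathbb E_z\big[|\nabla g|(U)\,|\nabla g|(V)\,\varphi'(g(V))\big]dz.
$$
For $\varphi(x)=e^{\lambda x}$ with $\lambda>0$, this gives $\mathbb E[ge^{\lambda g}]\le\frac\lambda4\sum_ib_i^2\,\mathbb Ee^{\lambda g}$. Integrating in $\lambda$ proves (i) for $\lambda>0$, and the case $\lambda<0$ follows by considering $-g$. For $\varphi(x)=x|x|^{r-2}$, Hölder's inequality gives $\|g\|_r^r\le\frac{r-1}4\||\nabla g|\|_r^2\|g\|_r^{r-2}$, which proves (ii). $\square$

### 2.2. First applications

Call a real function $f$ of configurations *pair-Lipschitz* if, for all $A$, $x$ and $y$,
$$
|f(A+x+y)-f(A)|\le\rho(x,y),\qquad |f(A+x)-f(A+y)|\le\rho(x,y).\tag{2.2}
$$
In words, switching the presence of both $x$ and $y$ changes $f$ by at most $\rho(x,y)$.

**Lemma 1.** *The function $M$ is pair-Lipschitz. Moreover, $|M(A+x)-M(A)|\le\operatorname{diam}E$.*

The edges of a spanning tree on $S$, viewed as two-point sets, form a basis of the space of even subsets of $S$. This fact is familiar from the theory of $T$-joins [5]. It leads us to the quantity
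$$
W(A)^2=\sum_{e\in\mathcal T(A)}|e|^2,
$$
where $\mathcal T(A)$ is a minimal spanning tree of $A$, $|e|$ is the length of the edge $e$, and $W(\emptyset)=0$. Recall that $\mathcal T(A)$ also minimizes $\sum|e|^2$ among spanning trees. The following estimates are classical.

**Lemma 2.** *Let $A$ have $N\ge1$ points, and let $\ell_1\ge\dots\ge\ell_{N-1}$ be the edge lengths of $\mathcal T(A)$.*

(i) *For each $j$, $A$ contains $j+1$ points at mutual distances at least $\ell_j$.*

(ii) *If $A$ lies in $[0,1]^d$, $d\ge2$, then $W(A)^2\le12dN^{1-2/d}$. If $d=2$, then $W(A)^2\le4$.*

For Poisson processes, these facts already give a Gaussian bound with small constants.

**Theorem 4.** *Let $E$ have finite diameter $D$. Let $\eta$ be a Poisson process on $E$ with a finite intensity measure, and let $\tilde\eta$ be a Poisson process with twice that intensity. Then, for all $\lambda\in\mathbb R$,*
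$$
\mathbb Ee^{\lambda(M(\eta)-\mathbb EM(\eta))}\le\mathbb E\exp\Big(\frac{\lambda^2}2\big(W(\tilde\eta)^2+D^2\big)\Big).
$$
*In particular, if $E=[0,1]^2$, then $\mathbb P(|M(\eta)-\mathbb EM(\eta)|\ge t)\le2e^{-t^2/12}$ for every intensity measure and all $t\ge0$.*

### 2.3. Proofs

**Proof of Lemma 1.** The second inequality in (2.2) is the triangle inequality. Adding the pair $\{x,y\}$ to a matching of $A$ shows that $M(A+x+y)\le M(A)+\rho(x,y)$.

Conversely, take an optimal matching of $A+x+y$ and delete $x$ and $y$. If they had partners $a$ and $b$ in $A$, pair $a$ with $b$ and use $\rho(a,b)\le\rho(a,x)+\rho(x,y)+\rho(y,b)$. Otherwise, what remains is already a matching of $A$. In both cases $M(A)\le M(A+x+y)+\rho(x,y)$.

For the last assertion, a matching of either of $A$, $A+x$ is turned into a matching of the other by deleting at most one pair and creating at most one. $\square$

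**Proof of Lemma 2.** Deleting the $j$ longest edges of $\mathcal T(A)$ leaves $j+1$ components. By minimality, points in different components are at distance at least $\ell_j$. This proves (i).

Divide $[0,1]^d$ into $\lfloor j^{1/d}\rfloor^d\le j$ equal cubes. Two of the $j+1$ points fall in the same cube, so $\ell_j\le2\sqrt d\,j^{-1/d}$. For $d\ge3$, we conclude from $\sum_{j<N}j^{-2/d}\le3N^{1-2/d}$. For $d=2$, we use the known fact that any finite subset of the unit square can be visited by a closed polygon whose squared side lengths sum to at most $4$ [10, Problem 57]. $\square$

**Proof of Theorem 4.** Let $\eta'$ be an independent copy of $\eta$, and realize $\tilde\eta$ as the superposition of $\eta$ and $\eta'$. Condition on $\tilde\eta$, and let $S$ be its set of points, repeated points being regarded as distinct. Then $\eta$ is a uniformly distributed subset of $S$, and $\eta'$ is its complement. The function $g(A)=M(A)-M(S\setminus A)$ has mean zero.

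If $S\neq\emptyset$, the edges of $\mathcal T(\tilde\eta)$ together with one singleton form a basis of the space of all subsets of $S$. By Lemma 1, the increment of $g$ along an edge $e$ is at most $2|e|$ in absolute value, and along the singleton it is at most $2D$. Corollary 1(i) gives
$$
\mathbb E\big[e^{\lambda(M(\eta)-M(\eta'))}\mid\tilde\eta\big]\le\exp\big(\lambda^2(W(\tilde\eta)^2+D^2)/2\big),
$$
and this is trivial if $S=\emptyset$. Take expectations and apply Jensen's inequality in $\eta'$. In the unit square, $W^2+D^2\le6$, and Chernoff's bound completes the proof. $\square$

## 3. Proof of Theorem 1

We prove a more general statement, which involves neither a dimension nor any regularity of $\mu$. Write $W_{2n}=W(X_1,\dots,X_{2n})$.

**Theorem 5.** *Let $\mu$ be a Borel probability measure on a separable metric space, let $f$ be pair-Lipschitz, and let $Z=f(X_1,\dots,X_n)$. If $q\ge2$ and $\|W_{2n}\|_q<\infty$, then $Z\in L^q$ and*
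$$
\|Z-\mathbb EZ\|_q\le20\sqrt q\,\|W_{2n}\|_q.\tag{3.1}
$$
*If $W_{2n}\le w$ almost surely, for a constant $w>0$, then for all $t\ge0$,*
$$
\mathbb P(|Z-\mathbb EZ|\ge t)\le3\exp\Big(-\frac{t^2}{2200\,w^2}\Big).\tag{3.2}
$$

Here is a consequence for unbounded laws.

**Corollary 2.** *Let $d\ge3$, and let $\mu$ be a law on $\mathbb R^d$ with a finite moment of some order $r>2d/(d-2)$. Then $\operatorname{Var}M_n\le Cn^{1-2/d}$, where $C$ depends only on $\mu$.*

For a class of smooth densities with finite moments of all orders, Chatterjee [3] proved that the minimal matching has fluctuations of order at least $n^{(d-2)/2d}$. Corollary 2 shows that this order is exact when $d\ge3$.

When $n$ is fixed, doubling the sample produces a uniform $n$-subset of $2n$ points. This is a uniform subset conditioned on an event of probability about $n^{-1/2}$, and we cannot afford to lose that factor. We shall correct the cardinality by adding or removing pairs of nearby points. To this end, we first replace the tree by a path, using a classical ordering due to Sekanina [15] (see also [1]).

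**Lemma 3.** *The points of any configuration $A$ can be listed as $s_1,\dots,s_N$ in such a way that, for all $r\ge1$,*
$$
\sum_{i<N}\rho(s_i,s_{i+1})^r\le2\cdot3^{r-1}\sum_{e\in\mathcal T(A)}|e|^r.
$$

**Proof.** Root $\mathcal T(A)$ and follow the depth-first walk, which crosses each edge twice. List a vertex of even depth at its first visit, and a vertex of odd depth at its last visit.

Suppose that the walk is at odd depth at time $u$. If the next step goes towards the root, then a vertex is listed at time $u$. Otherwise, a vertex is listed at time $u+1$. Hence consecutive listing times differ by at most $3$. The claim follows from the triangle inequality and the convexity of $x^r$. $\square$

Now let $S=\{1,\dots,2n\}$, let $e_i=\{i,i+1\}$ for $1\le i<2n$, and let
$$
\Gamma=\{A\subset S:\ |A|\equiv n \pmod 2\}.
$$
This is a set of the form considered in Section 2.1. The sets $P_j=e_{2j-1}$, $1\le j\le n$, partition $S$, and we call them *blocks*. The *core* of $A$ is
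$$
K(A)=\bigcup_{j:\,|A\cap P_j|=1}(A\cap P_j).
$$
We allow the bounds on the increments to depend on the core, as this will be needed in Section 4.

**Proposition 2.** *Let $\xi$ be uniform on $\Gamma$, and let $\sigma$ be a uniform $n$-subset of $S$. Let $g:\Gamma\to\mathbb R$ satisfy*
$$
|g(A\oplus e_i)-g(A)|\le b_i(K(A)),\qquad A\in\Gamma,\ 1\le i<2n,
$$
*and put $\beta^2=\sum_ib_i^2$ and $\bar g=\mathbb Eg(\xi)$. Then, for $q\ge2$,*
$$
\|g(\sigma)-\bar g\|_q\le4\sqrt q\,\|\beta(K(\xi))\|_{2q}.
$$

**Proof.** Write $K=K(\xi)$ and $\beta=\beta(K)$. Let $J$ be the set of indices of the blocks which do not meet $K$, and let $k=|J|$. Each of these blocks is either contained in $\xi$ ("full") or disjoint from it ("empty"). The integer $k$ is binomial $(n,1/2)$ conditioned to be even. Given $K$, the set $F$ of indices of full blocks is a uniform subset of $J$. Moreover, $|\xi|=n$ if and only if $|F|=k/2$.

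Let $\Delta=\big||F|-k/2\big|$. Choose $\Delta$ blocks uniformly from the larger of the two classes, full or empty, and switch them to the other class. Call the resulting set $\xi^*$. It has $n$ elements and core $K$. The construction is invariant under permutations of $J$. Therefore, given $K$, the full blocks of $\xi^*$ form a uniform $k/2$-subset of $J$, and given $K$ and $\Delta$, the switched blocks form a uniform $\Delta$-subset of $J$.

We now proceed in three steps.

**Step 1**: $\ \|g(\sigma)-\bar g\|_q\le8^{1/4}\|g(\xi^*)-\bar g\|_{2q}$.

The law of $\sigma$ is that of $\xi$ conditioned on $|\xi|=n$. Thus $\sigma$ and $\xi^*$ have the same conditional law given their cores, and for every function $\Phi$,
$$
\mathbb E\Phi(\sigma)=\mathbb E[\psi\,\Phi(\xi^*)],\qquad \psi=\frac{a_k}{\mathbb Ea_k},\qquad a_k=2^{-k}\binom k{k/2}.
$$
For even $k\le n$, the usual bounds on the central binomial coefficient give $(2n)^{-1/2}\le a_k\le(k+1)^{-1/2}$. If $B$ is binomial $(n,1/2)$, then $\mathbb E[1/(B+1)]\le2/(n+1)$, and $B$ is even with probability $1/2$. Consequently,
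$$
\mathbb E\psi^2\le2n\cdot\frac4{n+1}\le8.
$$
Apply the Cauchy–Schwarz inequality with $\Phi=|g-\bar g|^q$, and note that $8^{1/(2q)}\le8^{1/4}$.

**Step 2**: For $r\ge2$, $\ \|g(\xi^*)-g(\xi)\|_r\le\sqrt r\,\|\beta\|_r$.

Condition on $K$. We may assume that $k>0$ and $\beta>0$, since otherwise $g(\xi^*)=g(\xi)$. Switching a block indexed by $J$ does not change the core. Hence, with $c_j=b_{2j-1}(K)$,
$$
|g(\xi^*)-g(\xi)|\le R:=\sum_{j\text{ switched}}c_j.
$$
Given also $\Delta$, any $l$ prescribed blocks are all switched with probability at most $(\Delta/k)^l$. For $\lambda\ge0$, expand $e^{\lambda R}=\prod_{j\in J}\big(1+(e^{\lambda c_j}-1)\mathbf 1_{\{j\text{ switched}\}}\big)$. All coefficients are non-negative, so
$$
\mathbb E[e^{\lambda R}\mid K,\Delta]\le\prod_{j\in J}\Big(1+\frac\Delta k(e^{\lambda c_j}-1)\Big)\le\exp\Big(\frac{\lambda\Delta\beta}{\sqrt k}+\frac{\lambda^2\beta^2}8\Big).
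$$
The last inequality uses Hoeffding's lemma, together with $\sum c_j\le\sqrt k\,\beta$ and $\sum c_j^2\le\beta^2$.

Given $K$, the variable $|F|$ is binomial $(k,1/2)$, so $\mathbb E[e^{\theta\Delta}\mid K]\le2e^{\theta^2k/8}$ for $\theta\ge0$. It follows that $\mathbb E[e^{\lambda R}\mid K]\le2e^{\lambda^2\beta^2/4}$, and therefore $\mathbb P(R\ge t\mid K)\le2e^{-t^2/\beta^2}$. Integrating this tail gives
$$
\mathbb E[R^r\mid K]\le2(r/2)^{r/2}\beta^r\le r^{r/2}\beta^r .
$$

**Step 3**: Conclusion.

By Corollary 1(ii), $\|g(\xi)-\bar g\|_{2q}\le\frac12\sqrt{2q}\,\|\beta\|_{2q}$. Combine this with Step 1 and with Step 2 for $r=2q$. The resulting constant is $8^{1/4}\cdot\frac32\sqrt2<4$. $\square$

**Proof of Theorem 5.** List $X_1,\dots,X_{2n}$ as $s_1,\dots,s_{2n}$ according to Lemma 3, ties being broken by a fixed rule. For $A\in\Gamma$, let $g(A)=f((s_i)_{i\in A})$. Let $\sigma$ be a uniform $n$-subset of $S$, independent of the sample.

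Given the sample, the original labels of the points selected by $\sigma$ form a uniform $n$-subset. This subset is therefore independent of the sample, and so $g(\sigma)$ and $g(S\setminus\sigma)$ are two independent copies of $Z$. Let $\bar g$ be the average of $g$ over $\Gamma$, which is a function of the sample. Since $S\setminus\sigma$ is also a uniform $n$-subset, Jensen's inequality gives
$$
\|Z-\mathbb EZ\|_q\le\|g(\sigma)-g(S\setminus\sigma)\|_q\le2\|g(\sigma)-\bar g\|_q.\tag{3.3}
$$
Finiteness of the middle term implies $Z\in L^q$, so the first inequality is legitimate as soon as the last term is finite. Note that (3.3) does not use (2.2).

By (2.2), Proposition 2 applies, conditionally on the sample, with the constants $b_i=\rho(s_i,s_{i+1})$. Lemma 3 gives $\beta^2\le6W_{2n}^2$. Hence the right-hand side of (3.3) is at most $8\sqrt{6q}\,\|W_{2n}\|_q$, which proves (3.1).

For (3.2), put $q=t^2/(400ew^2)$. If $q\ge2$, Markov's inequality bounds the probability by $(20w\sqrt q/t)^q=e^{-q/2}$, and $800e<2200$. If $q<2$, the right-hand side of (3.2) exceeds one. $\square$

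**Proof of Theorem 1.** By Lemmas 1 and 2, (3.2) applies to $f=M$ with $w^2=24dn^{1-2/d}$. One may take $c=10^{-5}$. $\square$

**Proof of Corollary 2.** Let $B_0=[-1,1]^d$ and $B_j=[-2^j,2^j]^d\setminus[-2^{j-1},2^{j-1}]^d$ for $j\ge1$. Let $N_j$ be the number of points among $X_1,\dots,X_{2n}$ which lie in $B_j$. Take a minimal spanning tree in each occupied $B_j$, and join it by one edge to the preceding occupied shell, if there is one. By Lemma 2 and scaling,
$$
W_{2n}^2\le13d\sum_{j\ge0}4^{j+1}N_j^{1-2/d}.
$$
By concavity, $\mathbb EN_j^{1-2/d}\le(2n\mu(B_j))^{1-2/d}$. Since $\mu(B_j)\le C2^{-rj}$ and $r(1-2/d)>2$, the series converges and $\mathbb EW_{2n}^2\le Cn^{1-2/d}$. Now apply (3.1) with $q=2$. $\square$

The equality of the laws of the $X_i$ is essential to (3.3). We do not know whether Theorem 1 holds for independent points with different laws.

## 4. Proof of Theorem 2

In this section, constants depend only on $d$ and $p$. Fix $\varepsilon\in(0,1/4)$ such that $2(1/2+2\varepsilon)^p<1$, which is possible because $p>1$. We first show that a long edge must cross an almost empty region. Exchange arguments are used for a similar purpose in [4].

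**Lemma 4.** *There exists $\kappa=\kappa(d)$ with the following property. Let $\{a,b\}$ be a pair of length $\ell>0$ in a matching of $A$ which is optimal for $M^{(p)}$. Then the closed ball of radius $\varepsilon\ell$ centered at $(a+b)/2$ contains at most $\kappa$ points of $A$.*

**Proof.** At most one point of the ball is unmatched. Let $z$ be a matched point of the ball, with partner $z'$. Then $|z-z'|>\varepsilon\ell$. Indeed, otherwise the pairs $\{a,z\}$ and $\{b,z'\}$ would together cost at most $2(1/2+2\varepsilon)^p\ell^p<\ell^p$, contradicting optimality.

Divide the ball into sets of diameter at most $\varepsilon\ell/2$, and the unit sphere into sets of diameter at most $1/2$. The number of sets needed depends only on $d$. Suppose that two matched points $z,y$ lie in the same part of the ball, and that the directions of $z'-z$ and $y'-y$ lie in the same part of the sphere. They are not partners, and we may assume that $u=|z'-z|\ge v=|y'-y|$. Then $|z-y|\le v/2$ and
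$$
|z'-y'|\le|z-y|+(u-v)+v/2\le u.
$$
The pairs $\{z,y\}$ and $\{z',y'\}$ therefore cost less than $u^p+v^p$, again a contradiction. So each choice of a part of the ball and a part of the sphere accounts for at most one point. $\square$

**Proof of Theorem 2.** We keep the notation of the proof of Theorem 5, with $f=M^{(p)}$, and identify a subset of $S$ with the corresponding points $s_i$. Let $\Lambda=\sqrt d/\varepsilon$. For $x\in[0,1]^d$ and $K\subset S$, let $H(x,K)$ be the largest side length $h$ of a dyadic subcube of $[0,1]^d$ which lies within distance $\Lambda h$ of $x$ and contains at most $\kappa+2$ points of $K$.

**Step 1**: The hypothesis of Proposition 2 holds, with
$$
\beta(K)^2\le C\sum_{l=1}^{2n}H(X_l,K)^{2p}.\tag{4.1}
$$

Consider a segment of length $\ell>0$ in $[0,1]^d$, with endpoint $x$. The ball of radius $\varepsilon\ell$ about its midpoint contains a dyadic cube which contains the midpoint and has side $h\in(\ell/2\Lambda,\ell/\Lambda]$. This cube is within distance $\ell/2\le\Lambda h$ of $x$. Hence
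$$
\ell\le2\Lambda H(x,K)\quad\text{whenever the ball contains at most }\kappa+2\text{ points of }K.\tag{4.2}
$$

Let $A\in\Gamma$ and $K=K(A)$. Both $A$ and $A\oplus e_i$ contain $K\setminus e_i$. By Lemma 4 and (4.2), in an optimal matching of either set, a pair containing a point $x$ has length at most $2\Lambda H(x,K)$.

A matching of either set is turned into a matching of the other by adding the pair $\{s_i,s_{i+1}\}$, by substituting one of these two points for the other, or by deleting both and pairing their partners if necessary. Each operation creates at most one new pair. Bounding its length by the triangle inequality, we see that we may take
$$
b_i(K)=\big(2\Lambda H(s_i,K)+|s_i-s_{i+1}|+2\Lambda H(s_{i+1},K)\big)^p.
$$

By Lemma 3, $\sum_i|s_i-s_{i+1}|^{2p}\le C\sum_e|e|^{2p}$, where $e$ runs over the minimal spanning tree of the $2n$ points. By minimality, no sample point lies within distance $\varepsilon|e|$ of the midpoint of such an edge $e$ of positive length. Root the tree, and apply (4.2) to each edge at its endpoint farther from the root. This proves (4.1).

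**Step 2**: Let $\xi$ be uniform on $\Gamma$ and independent of the sample, and let $K=K(\xi)$. Then, for all $l$ and $r\ge1$,
$$
\|H(X_l,K)\|_r\le C(r/n)^{1/d}.\tag{4.3}
$$

Fix a dyadic cube $Q$ of side $h$, and let $N_Q$ be the number of sample points in $Q$. Given the sample, select at least $N_Q/2$ of these points, in distinct blocks. If $\xi$ were uniform on all subsets of $S$, the selected points would belong to $K$ independently, each with probability $1/4$. Conditioning on $\Gamma$ costs at most a factor $2$. Thus
$$
\mathbb E\big[e^{-|K\cap Q|}\mid X_1,\dots,X_{2n}\big]\le2\Big(1-\frac{1-e^{-1}}4\Big)^{N_Q/2}\le2e^{-N_Q/20}.
$$
Given $X_l$, the variable $N_Q$ dominates a binomial $(2n-1,h^d)$ variable. Therefore
$$
\mathbb P(|K\cap Q|\le\kappa+2\mid X_l)\le2e^{\kappa+2}e^{-nh^d/21}.
$$
For each $h$, at most $C$ dyadic cubes of side $h$ lie within distance $\Lambda h$ of $X_l$. Summing over dyadic $h\ge t$ gives
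$$
\mathbb P(H(X_l,K)\ge t)\le Ce^{-nt^d/21}\qquad\text{whenever }nt^d\ge1,
$$
and (4.3) follows.

**Step 3**: Conclusion.

Apply Proposition 2 conditionally on the sample, and then average over the sample using Jensen's inequality. Together with (3.3), this gives
$$
\|M_n^{(p)}-\mathbb EM_n^{(p)}\|_q\le8\sqrt q\,\|\beta(K)\|_{2q}.
$$
By (4.1), Minkowski's inequality and (4.3),
$$
\|\beta(K)\|_{2q}^2\le C\sum_{l=1}^{2n}\|H(X_l,K)\|_{2pq}^{2p}\le Cn\,(q/n)^{2p/d}.
$$
This proves (1.4). $\square$

## 5. Proof of Theorem 3

As in the lower bounds for tours in [3, 11], the idea is that clustering the points shortens the optimum. Here constants depend only on $d$.

Let $\delta=1/40$, let $m$ be an even integer, and let $Q=[0,m+1]^d$. Call a configuration of $m^d$ points in $Q$ *spread* if it has one point in each ball of radius $\delta$ centered on $\{1,\dots,m\}^d$. Fix also $m^d$ disjoint balls of radius $\delta$ in $Q$, arranged in pairs whose centers are at distance $3\delta$. Call a configuration of $m^d$ points *tight* if it has one point in each of these balls. For $m^d$ independent uniform points of $Q$, the two types have the same positive probability, and they are mutually exclusive.

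**Lemma 5.** *If $m=m(d)$ is large enough, then*
$$
M(A+P)\ge M(A+T)+1
$$
*for every spread $P$, every tight $T$ and every configuration $A$ outside the interior of $Q$.*

**Proof.** Pairing the points of $T$ among themselves gives $M(A+T)\le M(A)+m^d/16$.

Now take an optimal matching of $A+P$, drawn with straight segments. Erase the segments joining two points of $P$, and the parts inside $Q$ of the segments joining $P$ to $A$. The points of $P$ are at distance at least $1-2\delta$ from each other and from $\partial Q$. So the erased length is at least $(m^d-1)(1/2-\delta)$.

At most $m^d$ loose ends remain on $\partial Q$. Among any $j+1$ points of $\partial Q$, two are within distance $Cmj^{-1/(d-1)}$. By Lemma 2(i), and Lemma 3 with $r=1$, the loose ends lie on a path of length at most
$$
Cm\sum_{j\le m^d}j^{-1/(d-1)}=o(m^d),\qquad m\to\infty.
$$
Join the loose ends in consecutive pairs along this path, and straighten the resulting curves. Since $|P|$ is even, this produces a matching of $A$. Hence
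$$
M(A+P)\ge M(A)+\tfrac{19}{40}m^d-o(m^d),
$$
and the lemma follows. $\square$

**Proof of Theorem 3.** Fix $m$ as in Lemma 5. Divide $[0,1]^d$ into $L^d$ equal cells, where $L=\lfloor n^{1/d}\rfloor$. Each cell is a copy of $Q$ scaled by the factor
$$
h=\frac1{L(m+1)}\ge\frac{n^{-1/d}}{m+1}.
$$
Call a cell *marked* if the sample points in it form a spread or a tight configuration. The number of points in a cell is binomial, with mean in $[1,2^d]$. So, for $n\ge n_0$, each cell is marked with probability at least some $p_0>0$. The number $N$ of marked cells is at most $L^d$ and has mean at least $p_0L^d$. Therefore
$$
\mathbb P(N\ge p_0L^d/2)\ge p_0/2.\tag{5.1}
$$

Given the numbers of points in the cells, the contents of the cells are independent. The content of a marked cell can be generated by drawing both a spread and a tight configuration, and then choosing between them with a fair bit. Condition on everything except these bits $\omega\in\{0,1\}^N$, where $1$ stands for spread. By Lemma 5,
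$$
M_n=h\sum_i\omega_i+G(\omega),
$$
where $G$ is non-decreasing in each coordinate.

Let $a$ be a median of $G$, and let $B=\sum_i\omega_i$. By Harris's inequality [7], two increasing events of independent bits are positively correlated, and so are two decreasing events. Hence, under the conditional law and for $u\ge0$, each of the events
$$
\{M_n\ge a+hN/2+hu\},\qquad\{M_n\le a+hN/2-hu\}
$$
has probability at least $\frac12\mathbb P(B\ge N/2+u)$. Whatever the value of $\mathbb EM_n$, one of these two events implies $|M_n-\mathbb EM_n|\ge hu$.

By Stirling's formula, $\mathbb P(B\ge N/2+u)\ge ce^{-Cu^2/N}$ for $0\le u\le N/4$. Take $u=t/h$. On the event in (5.1), $N$ is at least a constant multiple of $n$. On that event we therefore have $u^2/N\le Ct^2n^{2/d-1}$, and also $u\le N/4$ provided that $t\le cn^{1-1/d}$ with $c$ small enough. Averaging over the conditioning completes the proof. $\square$
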